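\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\emsec}[1]{\medskip\noindent\emph{#1}}

\title{\textbf{A Short Proof of the Upper Bound for the Oriented Radius of Mixed Multigraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{mixed multigraph}, some edges have a direction and the others do not. An \emph{orientation} gives a direction to every edge that lacks one. Let $f(r)$ be the least integer such that all strongly connected bridgeless mixed multigraphs of radius $r$ have orientations of radius at most $f(r)$. It is known that $f(r)\le 1.5r^2+r+1$ [Babu, Benson and Rajendraprasad, J.\ Graph Theory, 2023]. The known proof rests on an analysis of conflicts among the edges at a central vertex, which later needed a repair [Li, Ding, Liu, Gao and Zhao, 2024]. We give a short, self-contained proof of the same bound, in which a greedy packing of cycles replaces this analysis. We also show that $f(r)\ge 1.25r^2+1.25r-1$, so the conjectured estimate $f(r)=r^2+O(r)$ is false.
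\end{abstract}

\section{Introduction}
\label{secIntroduction}

A \emph{mixed multigraph}, or simply \emph{mixed graph}, has finitely many vertices, joined by finitely many directed and undirected edges. Parallel edges are distinct, and loops are always discarded. A \emph{walk} may traverse an undirected edge either way, but a directed edge only forwards. A \emph{path} is a walk that repeats no vertex. A \emph{cycle} is a closed walk of positive length that repeats no edge, and no vertex apart from its ends. A mixed graph is \emph{strongly connected} if every vertex can be reached by a walk from every other. It is \emph{bridgeless} if its underlying undirected multigraph stays connected when any one edge is deleted. An \emph{orientation} is obtained by choosing a direction for every undirected edge, and it is \emph{strong} if it is strongly connected.

Robbins \cite{robbins} proved in 1939 that connected bridgeless undirected graphs have strong orientations. In 1980, Boesch and Tindell \cite{bt} proved the same for strongly connected bridgeless mixed graphs. Our concern is how much the distances must grow in such an orientation.

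We write $d_G(u,v)$ for the least number of edges in a path from $u$ to $v$ in $G$. A \emph{neighbour} of $u$ is a vertex joined to $u$ by an edge of any kind or direction, and $N[u]$ consists of $u$ and its neighbours. Put $e_{out}(u)=\max_v d_G(u,v)$ and $e_{in}(u)=\max_v d_G(v,u)$. The larger of these is the \emph{eccentricity} of $u$, and the least eccentricity of a vertex is the \emph{radius} of $G$. The \emph{oriented radius} of $G$ is the least radius among its orientations. Finally, $f(r)$ is the largest oriented radius of a strongly connected bridgeless mixed graph of radius $r$.

For undirected graphs, Chv\'atal and Thomassen \cite{ct} found the corresponding maximum to be $r^2+r$. They orient a subgraph containing $N[u]$, contract it, and repeat. Chung, Garey and Tarjan \cite{cgt} carried this scheme over to mixed graphs and obtained $f(r)\le 4r^2+4r$. Babu, Benson and Rajendraprasad \cite{bbr} then showed that
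\[
r^2+3r-1\le f(r)\le 1.5r^2+r+1,
\]
and conjectured that $f(r)=r^2+O(r)$.

The main difficulty in their upper bound is to orient a subgraph containing $N[u]$ so that distances from $u$ are at most $2r$ and distances to $u$ are at most $4r-1$. They first treat parallel edges separately. They then try out directions for the edges at $u$, one at a time, while preserving a sum of shortest cycle lengths. An edge that admits neither direction is called conflicted, and a further argument is needed to include such edges. Li, Ding, Liu, Gao and Zhao \cite{note} gave a counterexample to the observation used for this purpose. Their repair retains the conflicted edges and adds an analysis of the first and last intersections of the paths of an in-tree with an out-tree. We know of no other proof.

\paragraph{Our results.}
We give a simpler proof that $f(r)\le 1.5r^2+r+1$ (Section~\ref{secUpperBound}). The new step is the following. We begin with the neighbours of $u$ by which no short cycle leaves $u$. Cycles through these neighbours are easily chosen to agree. We then add disjoint short cycles for as long as possible. Every remaining neighbour starts a short cycle, and by maximality this cycle runs into what has been built. There are no trial orientations, no sum to preserve, no conflicted edges and no special cases for parallel edges.

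The surrounding framework is not new. The pair of bounds $2r$ and $4r-1$, the use of shortest paths first outwards and then inwards, and the idea of balancing a construction against its mirror image all come from \cite{bbr}. That a maximal packing meets every member of a family is a standard device. No result from the literature is assumed in our proofs.

The same proof gives the bound of \cite{bbr} for graphs whose edges lie on cycles of bounded length (Section~\ref{secSpecialClass}). Independently of this, we show that $f(r)\ge 1.25r^2+1.25r-1$, which disproves the conjecture above (Section~\ref{secLowerBound}).

\subsubsection*{Further Literature}

More is known about the analogous question for the diameter of undirected graphs. For diameter $d$, the upper bound $2d^2+2d$ of \cite{ct} was lowered to $1.373d^2+O(d)$ by Babu, Benson, Rajendraprasad and Vaka \cite{bbrv}. Recently Ai et al.\ \cite{ai} obtained $\lceil d^2/2\rceil+d+18$, which is optimal up to the additive constant. Orientations of mixed graphs with diameter two are studied by Li, Ding, Liu and Lai \cite{ldll}.

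\section{Upper Bound}
\label{secUpperBound}

We orient a mixed graph of radius $r$ in $r$ phases, each of which absorbs the neighbours of the centre. The phases need a supply of short cycles, which the next lemma provides. It is due to \cite{cgt} for the edges at $u$ and to \cite{bbr} in general. A few lines in the appendix prove it.

\begin{lemma}
\label{cyclelemma}
If a bridgeless mixed graph $G$ has a vertex $u$ of eccentricity at most $r$, then every edge of $G$ lies on a cycle of length at most $2r+1$.
\end{lemma}

We say that some walks \emph{agree} if no edge is traversed by them in both directions. Such walks can all be made into directed walks by a single orientation.

\emsec{Observation 1.} Shortest paths from a fixed vertex set $S$ to any collection of vertices agree, since the distance from $S$ increases at every step. Likewise, shortest paths to $S$ agree.

\subsection*{Algorithm {\sc CoverOut}}

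\emsec{Input:} A mixed graph $G$, a vertex $u$ and an integer $k\ge 3$ such that every edge at $u$ lies on a cycle of length at most $k$.

\emsec{Output:} An oriented subgraph $H$ containing $N[u]$, with $d_H(u,v)\le k-1$ and $d_H(v,u)\le (k-1)+(k-2)$ for all $v\in V(H)$.

\medskip
Call a cycle $u,x,\dots,y,u$ \emph{short} if its length is at most $k$. We say that it \emph{leaves by} $x$ and \emph{returns by} $y$.

\emsec{Stage 1.} Let $X$ be the set of neighbours of $u$ by which no short cycle leaves, and let $G'$ be $G$ without the edges between $u$ and $X$. For each $x\in X$, some short cycle returns by $x$. It leaves by a vertex outside $X$, so it consists of a path from $u$ to $x$ in $G'$ and a closing edge from $x$ to $u$. Choose it so that the path is a shortest one in $G'$. These paths agree by Observation~1, while the closing edges lie outside $G'$ and all lead to $u$. Hence we can direct all the chosen cycles at once. Let $F$ consist of $u$ and these directed cycles.

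\emsec{Stage 2.} While some short cycle has no vertex other than $u$ in $F$, direct it and add it to $F$. When this stops, put $S=V(F)\setminus\{u\}$. Now every short cycle meets $S$. Moreover, every $v\in S$ lies on a directed short cycle in $F$, so $d_F(u,v)\le k-1$ and $d_F(v,u)\le k-1$.

\emsec{Stage 3.} Let $y$ be a neighbour of $u$ outside $S$. Since $X\subseteq S$, some short cycle leaves by $y$. This cycle meets $S$, so the distance from $y$ to $S$ in $G-u$ is at most $k-2$. Let $R_y$ be the first edge of the cycle, followed by a shortest path from $y$ to $S$ in $G-u$. The paths $R_y$ agree, because their first edges all lead away from $u$ and Observation~1 applies in $G-u$. They use no edge of $F$, as each of their edges has an end outside $F$. Direct them and add them to $F$ to obtain $H$, which then contains $N[u]$. Along its path $R_y$, a new vertex is reached from $u$ in at most $k-1$ steps and reaches $S$ in at most $k-2$ steps. From there it reaches $u$ in at most $k-1$ more. Thus $H$ is as required.

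\medskip
Algorithm {\sc CoverIn} reverses all directed edges of $G$, runs {\sc CoverOut}, and reverses the result. Its output satisfies the same two bounds with their roles exchanged.

\subsection*{Algorithm {\sc Orient}}

\emsec{Input:} A bridgeless mixed graph $G$ and a vertex $u$ of eccentricity at most $r$.

\emsec{Output:} An orientation of $G$ in which $u$ has eccentricity at most $1.5r^2+r+1$.

\medskip
For $1\le i\le r$, put $k_i=2i+1$ and call $k_i-2$ the \emph{weight} of $i$. We first divide the indices into two sets $A$ and $B$. Take them in pairs $\{r,r-1\},\{r-2,r-3\},\dots$, with $1$ alone if $r$ is odd. Each time, put the larger index into a set of currently least total weight, and its partner, if any, into the other set. Partners differ in weight by at most $2$, and $1$ has weight $1$, so the two totals never differ by more than $2$.

Start with $G_r=G$ and $u_r=u$. For $i=r,\dots,1$, apply {\sc CoverOut} to $(G_i,u_i,k_i)$ if $i\in A$, and {\sc CoverIn} if $i\in B$. Contract the vertex set of the output $H_i$ to a single vertex $u_{i-1}$ to obtain $G_{i-1}$. Contraction creates no bridge, and $H_i$ contains $N[u_i]$. So, inductively, $G_i$ is bridgeless and $u_i$ has eccentricity at most $i$. By Lemma~\ref{cyclelemma} every call has a valid input, and $G_0$ is a single vertex. The graphs $H_i$ use disjoint sets of edges of $G$. Keep their directions, and give any direction to each edge that is still undirected.

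A directed path from or to $u_{i-1}$ in $G_{i-1}$ corresponds to a directed path from or to some vertex of $H_i$ in $G_i$, and it can be extended to $u_i$ within $H_i$. The bounds of the phases therefore add up, and the orientation satisfies
\[
e_{out}(u)\le\sum_{i=1}^r(k_i-1)+\sum_{i\in B}(k_i-2),
\qquad
e_{in}(u)\le\sum_{i=1}^r(k_i-1)+\sum_{i\in A}(k_i-2).
\]
By the choice of $A$ and $B$, both are at most
\begin{equation}
\label{total}
\sum_{i=1}^r(k_i-1)+\frac12\sum_{i=1}^r(k_i-2)+1,
\end{equation}
which equals $(r^2+r)+r^2/2+1$. We have reached the theorem of Babu, Benson and Rajendraprasad.

\begin{theorem}
\label{main}
$f(r)\le 1.5r^2+r+1$.
\end{theorem}

A shortest cycle with a given first edge can be found by a breadth first search with that edge deleted. Hence the construction takes polynomial time.

\section{Upper Bound for Mixed Multigraphs with Short Cycles}
\label{secSpecialClass}

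Suppose in addition that every edge of $G$ lies on a cycle of length at most $\eta$, where $\eta\ge3$. In view of Lemma~\ref{cyclelemma}, only $\eta\le 2r+1$ is of interest. This property survives contraction, so {\sc Orient} may be run with $k_i=\min\{\eta,2i+1\}$. Its analysis is unchanged, and \eqref{total} equals $1.5\sum_i k_i-2r+1$. The difference $r\eta-\sum_i k_i$ is the sum of the positive terms among $\eta-3,\eta-5,\dots$, namely $\lfloor(\eta-2)^2/4\rfloor\ge(\eta-1)(\eta-3)/4$. This gives the second upper bound of \cite{bbr}.

\begin{theorem}
Let $3\le\eta\le 2r+1$. A mixed graph of radius $r$ in which every edge lies on a cycle of length at most $\eta$ has oriented radius at most $1.5r\eta-0.375(\eta-1)(\eta-3)-2r+1$.
\end{theorem}

\section{Lower Bound}
\label{secLowerBound}

We now show that the coefficient $1.5$ in Theorem~\ref{main} cannot be lowered below $1.25$. As in \cite{ct} the construction is recursive, and as in \cite{bbr} it uses chains of two paths with directed middle edges. The difference is that we arrange three such chains in a ring, so that two consecutive levels interact.

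A \emph{link} from $x$ to $y$ is a path of odd length with new internal vertices, whose middle edge is directed towards $y$ and whose other edges are undirected. We define mixed graphs $L_r$ with a root $u$. Let $L_0$ be a single vertex, and let $L_1$ be a triangle in which only the edge opposite the root is directed. For $r\ge2$, take $u$ and vertices $x_j,b_j,c_j,d_j$ for $j\in\mathbb{Z}_3$. For each $j$, add the undirected edge $ux_j$ and a \emph{sector} consisting of
\begin{itemize}
\item the undirected edges $x_jb_j$, $x_jc_j$ and $d_jx_{j+1}$, and
\item links of length $2r-3$ from $b_j$ to $c_j$ and from $c_j$ to $d_j$.
\end{itemize}
Call this graph the \emph{core} (Figure~\ref{figcore}). To obtain $L_r$, attach a copy of $L_{r-2}$ by its root at each $b_j$ and each $d_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick,
  every node/.style={circle,draw,inner sep=0.5pt,minimum size=5.5mm,font=\footnotesize}]
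\node (u) at (0,0) {$u$};
\foreach \s/\t in {0/90,1/330,2/210}{
  \node (x\s) at (\t:1.2) {$x_{\s}$};
  \node (b\s) at ({\t-12}:2.7) {$b_{\s}$};
  \node (c\s) at ({\t-60}:2.7) {$c_{\s}$};
  \node (d\s) at ({\t-108}:2.7) {$d_{\s}$};
}
\foreach \s/\t in {0/1,1/2,2/0}{
  \draw (u)--(x\s);
  \draw (x\s)--(b\s);
  \draw (x\s)--(c\s);
  \draw (d\s)--(x\t);
  \draw[->,dashed] (b\s)--(c\s);
  \draw[->,dashed] (c\s)--(d\s);
}
\end{tikzpicture}
\caption{The core of $L_r$. Each dashed arrow is a link of length $2r-3$.}
\label{figcore}
\end{figure}

Every edge of $L_r$ lies on a cycle. The undirected edges form a spanning tree of height $r$, and every directed edge joins two vertices of depth $r$. Hence $L_r$ is bridgeless and $u$ has eccentricity exactly $r$.

Fix a strong orientation of $L_r$, let $d$ denote distance in it, and put $\rho(v,w)=d(v,w)+d(w,v)$. We claim that some vertex $w$ satisfies
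\begin{equation}
\label{round}
\rho(u,w)\ge 2.5r(r+1)-2.
\end{equation}
This is clear for $r\le1$, so let $r\ge2$. The copies of $L_{r-2}$ are attached at cut vertices. Thus they and the core are strongly oriented, and paths between core vertices stay in the core. Strong connectivity makes every link a directed path and forces $x_j\to b_j$ and $d_j\to x_{j+1}$. A sector can therefore be crossed only from $x_j$ to $x_{j+1}$, and a crossing takes at least $2r-1$ steps.

The edges at $u$ neither all enter nor all leave $u$, so by cyclic symmetry we may assume $x_0\to u\to x_1$. A path from $u$ to $x_0$ must cross a sector, and it must cross two if $x_2\to u$. A path from $x_1$ to $u$ must cross a sector, and it must cross two if $u\to x_2$. Hence
\[
d(u,x_0)+d(x_1,u)\ge 3(2r-1)+2=6r-1.
\]
Let $v=b_0$ if $x_0\to c_0$, and let $v=d_0$ if $c_0\to x_0$. In the first case only one edge leaves $c_0$, and in the second only one enters it. Either way, a closed walk in the core through $u$ and $v$ contains the whole path $x_0,b_0,\dots,c_0,\dots,d_0,x_1$, of length $4r-4$. So $\rho(u,v)\ge 10r-5$. By induction, the copy attached at $v$ has a vertex $w$ with
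\[
\rho(u,w)=\rho(u,v)+\rho(v,w)\ge(10r-5)+2.5(r-2)(r-1)-2=2.5r(r+1)-2,
\]
which proves \eqref{round}.

Finally, identify the roots of two copies of $L_r$. The result is bridgeless and has radius $r$. Take any strong orientation of it and any vertex $z$, say in the first copy. The second copy has a vertex $w$ satisfying \eqref{round}, and $\rho(z,w)\ge\rho(u,w)$. The eccentricity of $z$ is at least half of this.

\begin{theorem}
$f(r)\ge 1.25r^2+1.25r-1$.
\end{theorem}

This exceeds the lower bound of \cite{bbr} for all $r\ge8$. We do not know whether the coefficient $1.5$ in Theorem~\ref{main} is best possible.

\begin{thebibliography}{9}

\bibitem{ai}
J.~Ai, Y.~Chen, Y.~Feng, H.~Lei, J.~Lin, Z.~Ren, X.~Wang and R.~Zheng.
An asymptotically tight bound on oriented diameter.
arXiv:2610.09648, 2026.

\bibitem{bbr}
J.~Babu, D.~Benson and D.~Rajendraprasad.
Improved bounds for the oriented radius of mixed multigraphs.
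\emph{J. Graph Theory}, 103:674--689, 2023. We refer to the version arXiv:2105.02356.

\bibitem{bbrv}
J.~Babu, D.~Benson, D.~Rajendraprasad and S.~N.~Vaka.
An improvement to Chv\'atal and Thomassen's upper bound for oriented diameter.
\emph{Discrete Appl. Math.}, 304:432--440, 2021.

\bibitem{bt}
F.~Boesch and R.~Tindell.
Robbins's theorem for mixed multigraphs.
\emph{Amer. Math. Monthly}, 87:716--719, 1980.

\bibitem{cgt}
F.~R.~K.~Chung, M.~R.~Garey and R.~E.~Tarjan.
Strongly connected orientations of mixed multigraphs.
\emph{Networks}, 15:477--484, 1985.

\bibitem{ct}
V.~Chv\'atal and C.~Thomassen.
Distances in orientations of graphs.
\emph{J. Combin. Theory Ser. B}, 24:61--75, 1978.

\bibitem{note}
H.~Li, Z.~Ding, J.~Liu, Y.~Gao and S.~Zhao.
A note on improved bounds for the oriented radius of mixed multigraphs.
arXiv:2407.01612, 2024.

\bibitem{ldll}
H.~Li, Z.~Ding, J.~Liu and H.-J.~Lai.
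Diameter two orientability of mixed graphs.
\emph{Discrete Math.}, 349:114732, 2026.

\bibitem{robbins}
H.~E.~Robbins.
A theorem on graphs, with an application to a problem of traffic control.
\emph{Amer. Math. Monthly}, 46:281--283, 1939.

\end{thebibliography}

\section*{Appendix}

The following is a condensed form of the argument in \cite{cgt,bbr}.

\begin{proof}[Proof of Lemma~\ref{cyclelemma}]
Let $g$ be an edge that can be traversed from $p$ to $q$. It suffices to find a closed walk of length at most $2r+1$ that uses $g$ exactly once, since the rest of that walk can be shortened to a path. Suppose there is none. For each vertex $x$, fix a shortest path $P_x$ from $u$ to $x$ and a shortest path $Q_x$ from $x$ to $u$. The closed walk $P_xQ_x$ shows that $g$ lies on both of these paths or on neither. Call $x$ \emph{marked} in the former case. If an edge $h\ne g$ can be traversed from $x$ to $y$, the closed walk $P_x\,h\,Q_y$ shows that $x$ is marked if and only if $y$ is. As $u$ is unmarked and the underlying multigraph of $G-g$ is connected, no vertex is marked. But then $P_p\,g\,Q_q$ uses $g$ exactly once, a contradiction.
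\end{proof}

\end{document}
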